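\documentclass{amsart}

\usepackage[a4paper,hmargin=3.5cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\stres}{\mathbb{S}^3}
\newcommand{\h}{\mathcal{H}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\II}{\mathrm{II}}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\herm}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

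\begin{document}

\title[Stationary surfaces with singular points in $\stres$]{A short proof of the classification of area-stationary surfaces with singular points in the sub-Riemannian three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hurtado and Rosales classified the complete, volume-preserving area-stationary $C^2$ surfaces with non-empty singular set in the sub-Riemannian three-sphere. We give a short proof of their result from first principles. The local form of the singular set follows from the fact that a non-zero quadratic form on a plane has at most two null lines. That the singular curves are geodesics follows by differentiating the Hermitian product of the two ends of a characteristic arc. The proof uses no Jacobi fields and no previous regularity or structure theorem for the singular set.
\end{abstract}

\maketitle

\section{Introduction}
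\label{sec:intro}

The planes orthogonal to the Hopf fibers, with the round metric, turn the three-sphere into a sub-Riemannian manifold $(\stres,g_h)$. Its isoperimetric problem leads to the study of \emph{volume-preserving area-stationary surfaces}, the critical points of the sub-Riemannian area under a volume constraint. Such a surface is ruled by geodesics away from its \emph{singular set}, where it is tangent to the horizontal planes.

A.~Hurtado and C.~Rosales \cite[Thms.~5.3 and 5.9]{hr1} found all the complete $C^2$ surfaces of this kind having a singular point. If the point is isolated, the surface is a sphere $\mathcal{S}_\la$ swept out by the geodesics of curvature $\la$ issuing from it. Otherwise the point lies on a singular curve, this curve is a geodesic, and the surface belongs to an explicit family $\mathcal{C}_{\mu,\la}$. The second assertion is the main classification theorem of \cite{hr1}. Our purpose is to prove both in a simpler way.

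The proof in \cite{hr1} adapts the one given by M.~Ritor\'e and C.~Rosales \cite{rr} in the Heisenberg group. It was later extended to all three-dimensional space forms, see \cite{hr2} and \cite[Sects.~2 and 3]{hr3}. It has four ingredients. The first is the description of the singular set and of the nearby rulings by J.-H.~Cheng, J.-F.~Hwang, A.~Malchiodi and P.~Yang \cite[Sects.~3 and 7]{chmy}, see also \cite{galli}. The second is the orthogonality between rulings and singular curves \cite{rr}, see also \cite{chy}. The third is a theorem raising the regularity of the singular curves from $C^1$ to $C^2$ \cite{rr}. The fourth is the computation of the Jacobi field of the family of rulings and of its cut function. Here the first ingredient gets a proof of half a page, the second is derived as usual from the first variation, and the last two are not needed.

In Section~\ref{sec:preliminaries} we fix the notation, and in Section~\ref{sec:geodesics} we write the geodesics in complex form. Section~\ref{sec:stationary} contains the local theory. As in \cite{chmy}, and as is customary in contact geometry \cite{bbc}, we linearize the characteristic field at a singular point. The shortcut in Proposition~\ref{prop:singular} is to observe that the limit directions of the rulings are null for the second fundamental form. Either this form vanishes and the point is isolated, or there are finitely many such directions and connectedness does the rest. A different approach in the Heisenberg group, through an ordinary differential equation along the rulings, can be found in \cite{cl} and \cite{cll}.

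The classification is proved in Section~\ref{sec:classification}. Suppose that a ruling of length $\ell$ joins the points $\Ga(t)$ and $\Ga_1(\tau)$ of two singular curves parameterized by arc-length. The Hermitian product of these points in $\cc^2$ depends only on $\ell$, and the differential of this relation reads
\[
d\ell=i\,(d\tau-dt).
\]
One side is real and the other is imaginary, so both vanish. It follows that $\Ga$ solves a linear equation with constant coefficients, which is the geodesic equation. Only first derivatives of the singular curves enter the computation. The idea of following the rulings up to the next singular curve, and of showing that their length is constant, comes from \cite{rr} and \cite{hr1}. The segments between two singular curves were also used by M.~Galli and M.~Ritor\'e \cite{gr} to gain regularity in the Heisenberg group.

One clause of \cite[Thm.~5.9]{hr1} needs a comment. The singular curve is said there to be a \emph{closed} geodesic, and the argument takes it to be locally connected as a subset of $\stres$. We prove closedness under that same convention, and in particular for all compact and all embedded surfaces. For arbitrary immersions it is false, see Remark~\ref{re:closed}. The later statement \cite[Thm.~3.4]{hr3} does not include it.

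\section{Preliminaries}
\label{sec:preliminaries}

Let $\stres$ be the unit sphere of $\cc^2=\rr^4$, with its round metric $\escpr{\cdot\,,\cdot}$ and its Levi-Civita connection $D$. The Hermitian product
\[
\herm{x}{y}:=\escpr{x,y}+i\,\escpr{x,iy}
\]
is complex linear in $x$. The \emph{Hopf field} is $V_p:=ip$. The \emph{horizontal plane} at $p$ is the complex line $\h_p:=\{v\in\cc^2;\,\herm{v}{p}=0\}$, and $g_h$ is the restriction of the metric to $\h$. If $X_h$ denotes the horizontal part of a tangent vector $X$, then
\begin{equation}
\label{eq:dv}
D_XV=iX_h.
\end{equation}
Two sets are \emph{congruent} if they are related by an isometry of $\stres$ preserving $\h$. The group $U(2)$ consists of such isometries and acts transitively on the unit horizontal vectors.

Throughout the paper $\Sg$ is a connected oriented surface without boundary, $C^2$ immersed in $\stres$. Neighborhoods and components are taken in $\Sg$ itself, and $\Sg$ is \emph{complete} if its induced Riemannian metric is complete. We write $N$ for the unit normal, $BX:=-D_XN$ for the shape operator, and $\II(X,Y):=\escpr{BX,Y}$. The \emph{area} of $\Sg$ is $A(\Sg):=\int_\Sg|N_h|\,d\Sg$.

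The vector field
\[
W:=iN_h
\]
is $C^1$, horizontal and tangent to $\Sg$. Its zeros form the \emph{singular set} $\Sg_0$, where $T\Sg=\h$ and $N=\pm V$. On the \emph{regular set} $\Sg-\Sg_0$ we put
\[
\nu_h:=\frac{N_h}{|N_h|},\qquad Z:=i\nu_h=\frac{W}{|W|},\qquad -2H:=\divv_\Sg\nu_h.
\]
The function $H$ is the \emph{mean curvature}, and the integral curves of $Z$ are the \emph{characteristic curves}. Both $Z$ and $H$ change sign with $N$.

We call $\Sg$ \emph{volume-preserving area-stationary} if $A'(0)=0$ for all the compactly supported variations that preserve the enclosed volume. This includes the surfaces that are stationary without a constraint. We will use the standard fact that, for any compactly supported $C^1$ function $u$ with $\int_\Sg u\,d\Sg=0$, there is such a variation with velocity $uN$ \cite[Lemma~2.2]{bdce}.

\section{Geodesics in complex form}
\label{sec:geodesics}

A \emph{geodesic of curvature} $\la$ is a horizontal unit-speed curve with $D_{\dot\ga}\dot\ga+2\la i\dot\ga=0$. In $\cc^2$ this is the linear equation
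\begin{equation}
\label{eq:geo}
\ddot\ga+2\la i\,\dot\ga+\ga=0.
\end{equation}
Reversing the parameter changes $\la$ into $-\la$. Put $\ka:=\sqrt{1+\la^2}$ and $T:=\pi/\ka$. The geodesic leaving $p$ with unit velocity $v\in\h_p$ is
\begin{equation}
\label{eq:ab}
\ga^\la_{p,v}(s)=a(s)\,p+b(s)\,v,
\end{equation}
where
\[
a(s):=e^{-i\la s}\Big(\cos\ka s+\frac{i\la}{\ka}\sin\ka s\Big),\qquad b(s):=e^{-i\la s}\,\frac{\sin\ka s}{\ka}.
\]
On $(0,T)$ the function $b$ does not vanish, and
\begin{equation}
\label{eq:identities}
a'=-b,\qquad a+b'=2\ka\cot(\ka s)\,b.
\end{equation}
At $s=T$ we have
\begin{equation}
\label{eq:period}
b(T)=0,\qquad a(T)=b'(T)=c,\qquad\text{where } c:=-e^{-i\la T}\neq1.
\end{equation}

The next lemma is contained in \cite[Prop.~3.3]{hr1}.

\begin{lemma}
\label{lem:closed}
A complete geodesic of curvature $\la$ is closed if $\la/\sqrt{1+\la^2}$ is rational. Otherwise it is not closed, and its trace is not locally connected.
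\end{lemma}

\begin{proof}
By \eqref{eq:geo} we have $\ga(s)=e^{i(\ka-\la)s}u_1+e^{-i(\ka+\la)s}u_2$. The vectors $u_1,u_2$ are independent over $\cc$, because so are $\ga(0)$ and $\dot\ga(0)$. Thus $\ga$ is an orbit of a linear flow on a two-torus, and its slope is rational exactly when $\la/\ka$ is. An orbit of irrational slope is dense, and is locally the product of an interval and a countable dense set.
\end{proof}

\section{Stationary surfaces near the singular set}
\label{sec:stationary}

We begin with the well-known ruling property \cite{chmy}, \cite{rr}.

\begin{lemma}
\label{lem:ruled}
On $\Sg-\Sg_0$ we have $D_ZZ=-2H\,iZ$ and
\begin{equation}
\label{eq:null}
\II(Z,Z)=2H\,|W|.
\end{equation}
In particular, if $H$ is constant then the characteristic curves are geodesics of curvature $H$.
\end{lemma}

\begin{proof}
The vectors $Z$ and $S:=\escpr{N,V}\nu_h-|N_h|V$ form an orthonormal basis of $T\Sg$. The derivative $D_S\nu_h$ is orthogonal to $\nu_h$, and also to $V$ by \eqref{eq:dv}, hence to $S$. So $2H=-\escpr{D_Z\nu_h,Z}=\escpr{\nu_h,D_ZZ}$. In the same way $D_ZZ$ is orthogonal to $Z$ and $V$. Therefore $D_ZZ=2H\nu_h=-2H\,iZ$, and the product with $N$ gives \eqref{eq:null}.
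\end{proof}

Let $p$ be a singular point, and choose the normal so that $N_p=V_p$. The function $\escpr{N,V}$ has a maximum at $p$. Differentiating $W=i(N-\escpr{N,V}V)$ we get
\begin{equation}
\label{eq:lin}
L:=dW_p=\mathrm{Id}-iB\qquad\text{on } T_p\Sg=\h_p.
\end{equation}
As $B$ is symmetric, $\tr L=2$. In particular $L\neq0$, so $\Sg_0$ is locally contained in a $C^1$ curve and has measure zero.

Now we recover the part of \cite[Sect.~3]{chmy} that the classification requires.

\begin{proposition}
\label{prop:singular}
Suppose that $H$ is constant, and let $p\in\Sg_0$ with $N_p=V_p$. Then one of the following holds.
\begin{itemize}
\item[(i)] $L=\mathrm{Id}$, and so $p$ is isolated in $\Sg_0$.
\item[(ii)] In a neighborhood $U$ of $p$ the singular set is a $C^1$ curve $C$ with two sides $U^+$ and $U^-$. The field $Z|_{U^\pm}$ extends continuously to $C$. Its boundary value $Z^\pm$ is transversal to $C$ and points into $U^\pm$, and $Z^-=-Z^+$.
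\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:null} we have $\II(W,W)=2H|W|^3$ on all of $\Sg$. Along a curve through $p$ with velocity $X$ we have $W=tLX+o(t)$, whence $\II_p(LX,LX)=0$. If $L$ is invertible this forces $\II_p=0$, and (i) follows from \eqref{eq:lin}.

Otherwise $L$ has rank one and $\II_p\neq0$. Since $\tr L=2$, a unit vector $e$ spanning the image of $L$ satisfies $Le=2e$. The $C^1$ function $w:=\escpr{W,e}$ has $dw_p(e)=2$, so we may use it as a coordinate. Let $U$ be a small coordinate square centered at $p$, and put $C:=U\cap\{w=0\}$ and $U^\pm:=U\cap\{\pm w>0\}$. The half-squares $U^\pm$ consist of regular points.

The set of limit values of $Z|_{U^+}$ at $p$ is connected, being the intersection of the closures of the images of smaller and smaller half-squares. By \eqref{eq:null} it consists of unit null vectors of $\II_p$, and there are at most four of these. Hence $Z|_{U^+}$ has a limit at $p$, and so does $Z|_{U^-}$. Along a curve with velocity $e$ we have $W=2te+o(t)$, so the limits are $e$ and $-e$. Shrink $U$ so that $|Z\mp e|<1/2$ on $U^\pm$. Then $Z$ cannot be continuous at any point of $C$, and therefore $C=\Sg_0\cap U$.

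The other points of $C$ are not isolated in $\Sg_0$, so the same argument applies to them. Thus $Z$ has one-sided limits with the stated properties at every point of $C$, which proves (ii).
\end{proof}

A component of $\Sg_0$ that is not a point will be called a \emph{singular curve}. It is a horizontal $C^1$ curve without endpoints, and a closed subset of $\Sg$. Applying the proposition also to $-N$, we see that
\begin{equation}
\label{eq:source}
\text{$Z$ leaves the singular curves where $N=V$, and enters those where $N=-V$.}
\end{equation}

The following condition is due to Ritor\'e and Rosales \cite{rr}. We include its derivation.

\begin{proposition}
\label{prop:orthogonal}
If $\Sg$ is volume-preserving area-stationary, then $H$ is constant and the characteristic curves meet the singular curves orthogonally.
\end{proposition}

\begin{proof}
Under a variation with velocity $uN$, the derivatives of $d\Sg$ and $N$ are $-u\tr B\,d\Sg$ and $-\nabla u$. By \eqref{eq:dv} the derivative of $\escpr{N,V}$ is $-\escpr{\nabla u,V}$. Let $^\top$ denote projection onto $T\Sg$. Since $|N_h|^2+\escpr{N,V}^2=1$ and $|N_h|\nu_h^\top+\escpr{N,V}V^\top=0$, the derivative of $|N_h|$ at a regular point is $-\escpr{\nabla u,\nu_h^\top}$. Moreover $\divv_\Sg\nu_h^\top=-2H+|N_h|\tr B$. The area integrand is Lipschitz in the parameter of the variation and $\Sg_0$ has measure zero, so
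\begin{equation}
\label{eq:first}
A'(0)=-\int_{\Sg-\Sg_0}\big(2Hu+\divv_\Sg(u\,\nu_h^\top)\big)\,d\Sg.
\end{equation}
For $u$ supported in $\Sg-\Sg_0$ the divergence integrates to zero. Taking all such $u$ with mean zero we find that $H$ is constant.

Now let $u$ be supported in a neighborhood $U$ as in Proposition~\ref{prop:singular}~(ii). We can make its mean zero by adding a function supported in $\Sg-\Sg_0$, so \eqref{eq:first} shows that $\divv_\Sg(u\,\nu_h^\top)$ has integral zero. This function is bounded. Apply the divergence theorem on $\{\pm w>\delta\}$ and let $\delta\to0$. Both $\nu_h$ and the inner conormal change sign across $C$, and we get
\[
2\int_C u\,\escpr{iZ^+,\eta}=0,
\]
where $\eta$ is the conormal pointing into $U^+$. As $u$ is arbitrary, $Z^+=\eta$.
\end{proof}

For noncompact surfaces, \cite{hr1} takes the conclusion of Proposition~\ref{prop:orthogonal} as the definition of stationarity. We will use nothing but this conclusion, so both definitions are covered.

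Suppose that $H$ is constant and that $\Sg$ has no isolated singular points. By Proposition~\ref{prop:singular} the line field $\rr Z$ extends continuously to $\Sg$ and is transversal to the singular curves. Its unit-speed integral curves will be called \emph{leaves}.

\begin{lemma}
\label{lem:leaves}
In this situation, let $\Sg$ be complete. Each unit vector $v$ of the line field is the initial velocity of a unique leaf $\beta:\rr\to\Sg$, and $\beta(s)$, $\dot\beta(s)$ depend continuously on $(v,s)$. Between singular points $\beta$ is a geodesic of curvature $\pm H$, and the sign changes at each singular point.
\end{lemma}

\begin{proof}
Leaves exist by Peano's theorem, and they are defined on $\rr$ by completeness. By transversality a leaf meets $\Sg_0$ at isolated times. In between we have $\dot\beta=\pm Z$, with a change of sign at each crossing. So Lemma~\ref{lem:ruled} gives the last assertion. Uniqueness follows, since a solution of \eqref{eq:geo} is determined by its initial data. For a continuous vector field, uniqueness of the integral curves implies their continuous dependence on the initial point \cite[Ch.~V, Thm.~2.1]{hartman}.
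\end{proof}

\section{Classification of complete surfaces with singular points}
\label{sec:classification}

\subsection{Surfaces with an isolated singular point}

Given $p\in\stres$ and $\la\in\rr$, the sphere $\mathcal{S}_\la$ is the union of the arcs $\ga^\la_{p,v}([0,T])$, where $v$ runs over the unit circle of $\h_p$. Up to congruence it does not depend on $p$.

\begin{theorem}[{\cite[Thm.~5.3]{hr1}}]
\label{th:spheres}
Let $\Sg$ be a complete, connected, oriented, immersed $C^2$ surface with constant mean curvature and an isolated singular point $p$. Then $\Sg$ is congruent with a sphere $\mathcal{S}_\la$, and it has at most two singular points.
\end{theorem}

\begin{proof}
Take $N_p=V_p$ and $\la:=H$, and write $\ga_v:=\ga^\la_{p,v}$. The orthogonal projection $x$ of $\cc^2$ onto $\h_p$ is a chart of $\Sg$ near $p$. Proposition~\ref{prop:singular}~(i) gives $Z=x/|x|+o(1)$, so on a small disc $|x|$ grows at rate at least $1/2$ along the characteristic curves. Hence each $q\neq p$ in the disc is reached from $p$ by a characteristic curve of length $s\leq2|x(q)|$. By Lemma~\ref{lem:ruled} and \eqref{eq:ab} we have $q=\ga_v(s)$ and $x(q)=b(s)v$ for some $v$. The map $(s,v)\mapsto b(s)v$ is injective for $0<s<T/2$, so all the pairs $(s,v)$ with $s$ small occur. Thus every $\ga_v$ starts as a characteristic curve of $\Sg$.

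Suppose that $\ga_v$ is characteristic on $(0,r)$, with $r<T$. For each $s<r$ the nearby curves $\ga_{e^{i\theta}v}$ are characteristic up to time $s$, so their $\theta$-derivative $ib(s)v$ is tangent to $\Sg$ at $\ga_v(s)$. Its vertical component is $|b(s)|^2$. By completeness $\ga_v(s)$ converges in $\Sg$ as $s\to r$, and the limit is regular because $b(r)\neq0$. It follows that $\ga_v$ is characteristic on all of $(0,T)$.

We obtain a continuous map $F(s,v):=\ga_v(s)$ into $\Sg$, for $0\leq s<T$. It is injective for $s>0$, as we see by following $Z$ backwards to $p$. Its meridians have unit speed, and its parallels have length $2\pi|b(s)|$, which tends to $0$ as $s\to T$. So $F(s,\cdot)$ converges uniformly to a point of $\Sg$. This point lies over $cp$, hence it differs from all the previous ones by \eqref{eq:ab} and \eqref{eq:period}. Therefore $F$ defines a continuous injection of a two-sphere into $\Sg$. Its image is compact, and it is open by invariance of domain, so it equals $\Sg$. Only the two poles can be singular.
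\end{proof}

\subsection{Surfaces with a singular curve}

First we recall the model surfaces of \cite[Ex.~5.8]{hr1}.

\begin{example}[The surfaces $\mathcal{C}_{\mu,\la}$]
\label{ex:model}
Fix $\la,\mu\in\rr$, and define $\ell_\mu\in(0,T)$ by
\begin{equation}
\label{eq:ellmu}
\ka\cot(\ka\,\ell_\mu)=-\mu.
\end{equation}
Note that $\ell_{-\mu}=T-\ell_\mu$. Let $\Ga$ be a complete geodesic of curvature $\mu$. For each $t$ consider the $C^1$ curve that leaves $\Ga(t)$ with velocity $i\dot\Ga(t)$ and is a geodesic of curvature $\la$ on the intervals $[0,\ell_\mu]+T\zz$, and of curvature $-\la$ on the intervals $[\ell_\mu,T]+T\zz$. The union of these curves is $\mathcal{C}_{\mu,\la}$. Up to congruence it depends only on $\mu$ and $\la$.
\end{example}

From now on $\Sg$ is complete and volume-preserving area-stationary, and it contains a singular curve. By Theorem~\ref{th:spheres} it has no isolated singular points, so Lemma~\ref{lem:leaves} applies. The numbers $\ka$, $T$ and $\ell_\mu$ refer to $\la=\pm H$, and do not depend on the sign.

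By completeness, any singular curve has a $C^1$ arc-length parameterization $\Ga:\rr\to\Sg$. By Proposition~\ref{prop:orthogonal} there is a leaf $\beta_t$ with $\beta_t(0)=\Ga(t)$ and $\dot\beta_t(0)=i\dot\Ga(t)$. The map
\[
\Phi:\rr^2\to\Sg,\qquad\Phi(t,s):=\beta_t(s),
\]
is continuous. It is locally injective because the leaves are unique and transversal to $\Ga$. By invariance of domain it is a local homeomorphism.

The next proposition is the heart of the proof.

\begin{proposition}
\label{prop:key}
The curve $\Ga$ is a geodesic. If $\mu$ is its curvature, then every $\beta_t$ first returns to $\Sg_0$ at time $\ell_\mu$. The points $\Ga_1(t):=\beta_t(\ell_\mu)$ describe a whole singular curve, $\Ga_1$ is a geodesic of curvature $\mu$, and $\dot\beta_t(\ell_\mu)=-i\dot\Ga_1(t)$.
\end{proposition}

\begin{proof}
Choose the normal so that $N=V$ along $\Ga$, and put $\la:=H$. Let $\ell(t)\in(0,\infty]$ be the first positive time at which $\beta_t$ meets $\Sg_0$. It is continuous in $t$, since the leaves cross $\Sg_0$ transversally. By \eqref{eq:source} we have $\dot\beta_t=Z$ on $(0,\ell(t))$. So \eqref{eq:ab} and \eqref{eq:identities} give, for $0\leq s\leq\ell(t)$,
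\begin{equation}
\label{eq:beta}
\beta_t(s)=a(s)\,\Ga(t)+ib(s)\,\dot\Ga(t),\qquad
\dot\beta_t(s)=-b(s)\,\Ga(t)+ib'(s)\,\dot\Ga(t).
\end{equation}

\emph{Step 1: $\ell\leq T$, and $\ell$ is not identically $T$.} If $\ell\geq T$ on an open interval, then \eqref{eq:period} yields $\Phi(t,T)=c\,\Ga(t)$ there, and so
\begin{equation}
\label{eq:frames}
(\ptl_t\Phi,\ptl_s\Phi)=(\dot\Ga,i\dot\Ga)\ \text{ at } s=0,\qquad
(\ptl_t\Phi,\ptl_s\Phi)=(c\dot\Ga,ic\dot\Ga)\ \text{ at } s=T.
\end{equation}
The second pair spans a horizontal plane. Hence $\Phi(t,T)$ is singular, and the open set $\{\ell>T\}$ must be empty.

Suppose that $\ell\equiv T$. As $\ptl_s\Phi$ is continuous, $\Phi$ is differentiable at $(t,0)$ and at $(t,T)$. Both pairs in \eqref{eq:frames} give $\h$ its complex orientation. But \eqref{eq:source} shows that $N=V$ at $s=0$ and $N=-V$ at $s=T$. So the local homeomorphism $\Phi$ preserves the orientation at one of these points and reverses it at the other, which is impossible.

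\emph{Step 2: $\ell$ is constant.} The point $\beta_t(\ell(t))$ moves continuously in $\Sg_0$, so it stays on one singular curve. Proposition~\ref{prop:orthogonal} allows us to choose an arc-length parameterization $\Ga_1$ of this curve, and a continuous function $\tau$, such that
\begin{equation}
\label{eq:end}
\Ga_1(\tau(t))=\beta_t(\ell(t)),\qquad\dot\Ga_1(\tau(t))=i\dot\beta_t(\ell(t)).
\end{equation}
Consider the $C^1$ function of three independent real variables
\[
\Psi(t,\tau,\ell):=\herm{\Ga_1(\tau)}{\Ga(t)}-a(\ell).
\]
The vectors $\Ga(t)$ and $\dot\Ga(t)$ form a unitary basis of $\cc^2$. Hence \eqref{eq:beta} and \eqref{eq:end} show that, at the points $(t,\tau(t),\ell(t))$,
\[
\Psi=0,\qquad\ptl_t\Psi=\herm{\Ga_1}{\dot\Ga}=ib,\qquad
\ptl_\tau\Psi=\herm{\dot\Ga_1}{\Ga}=-ib,\qquad\ptl_\ell\Psi=b.
\]
In other words,
\begin{equation}
\label{eq:chord}
d\Psi=b(\ell)\,\big(d\ell+i\,(dt-d\tau)\big).
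\end{equation}
Where $\ell(t)<T$ we have $b\neq0$. There the implicit function theorem shows that $\ell$ and $\tau$ are $C^1$, and \eqref{eq:chord} gives $\ell'=0$ and $\tau'=1$. So the continuous function $\ell$ is locally constant on the set $\{\ell<T\}$, which is non-empty by Step~1. Therefore $\ell$ is a constant in $(0,T)$. After translating the parameter of $\Ga_1$ we have $\tau(t)=t$.

\emph{Step 3: $\Ga$ is a geodesic.} Now \eqref{eq:end} becomes
\[
\Ga_1=a\,\Ga+ib\,\dot\Ga,\qquad\dot\Ga_1=-ib\,\Ga-b'\,\dot\Ga,
\]
with constant coefficients $a=a(\ell)$, $b=b(\ell)\neq0$ and $b'=b'(\ell)$. The first equality shows that $\dot\Ga$ is $C^1$. We differentiate it and compare with the second to get $ib\,(\ddot\Ga+\Ga)+(a+b')\,\dot\Ga=0$. By \eqref{eq:identities} this means that
\[
\ddot\Ga+2\mu i\,\dot\Ga+\Ga=0,\qquad\text{where }\mu:=-\ka\cot(\ka\ell).
\]
So $\Ga$ is a geodesic of curvature $\mu$, and $\ell=\ell_\mu$. Being a constant linear combination of $\Ga$ and $\dot\Ga$, the curve $\Ga_1$ solves the same equation.
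\end{proof}

We can now prove the classification theorem.

\begin{theorem}[{\cite[Thm.~5.9]{hr1}}]
\label{th:main}
Let $\Sg$ be a complete, connected, oriented, immersed $C^2$ surface that is volume-preserving area-stationary in $(\stres,g_h)$, and let $\Ga$ be a singular curve of $\Sg$. Then $\Ga$ is a complete geodesic and $\Sg$ is congruent with $\mathcal{C}_{\mu,\la}$. Here $\mu$ is the curvature of $\Ga$, and $\la$ is the mean curvature for the normal that equals $V$ along $\Ga$.

Moreover, $\Ga$ is a closed geodesic if its trace in $\stres$ is locally connected. This is always the case when $\Sg$ is compact or embedded.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:key}, $\Ga$ is a geodesic and the leaves $\beta_t$ reach the singular curve $\Ga_1$ at time $\ell_\mu$. The proposition applies again to $t\mapsto\Ga_1(-t)$, which has curvature $-\mu$, and its leaves are the continuations of the $\beta_t$. So they reach the next singular curve after a further time $\ell_{-\mu}=T-\ell_\mu$, and there the initial situation is repeated. For negative times we start from $t\mapsto\Ga(-t)$. By induction, $\beta_t(s)$ is singular exactly when $s\in\{0,\ell_\mu\}+T\zz$, and for each such $s$ the curve $\Phi(\cdot\,,s)$ is a whole singular curve. By Lemma~\ref{lem:leaves} the curvature of $\beta_t$ alternates between $\la$ and $-\la$. Thus the $\beta_t$ are the curves of Example~\ref{ex:model}.

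It remains to see that the open set $\Om:=\Phi(\rr^2)$ is closed in $\Sg$. Let $q_n\in\Om$ converge to $q$. The leaf through $q_n$ meets $\Sg_0$ within time $T$, so the leaf through $q$ crosses some singular curve $\Ga'$. For large $n$ the leaf through $q_n$ also crosses $\Ga'$. Then $\Ga'$ is one of the curves $\Phi(\cdot\,,s)$, and $q\in\Om$ because $\Om$ is a union of leaves. As $\Sg$ is connected we conclude that $\Om=\Sg$.

If the trace of $\Ga$ is locally connected, then $\Ga$ is closed by Lemma~\ref{lem:closed}. Finally, $\Ga$ is a one-dimensional submanifold and a closed subset of $\Sg$. So it is a circle if $\Sg$ is compact, and an embedded curve of $\stres$ if $\Sg$ is embedded.
\end{proof}

\begin{remark}
\label{re:closed}
The local connectedness of the trace is the property from which closedness is deduced in \cite{hr1}. It does not follow from the other hypotheses. Let $\Ga$ be a geodesic of curvature $\mu$ with $\mu/\sqrt{1+\mu^2}$ irrational, and put
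\[
\Phi(t,s):=\cos s\;\Ga(t)+\sin s\;i\dot\Ga(t),\qquad(t,s)\in\rr^2.
\]
By \eqref{eq:geo} we have $\ptl_t\Phi=(\cos s+2\mu\sin s)\,\dot\Ga-\sin s\;i\Ga$. Hence $\Phi$ is an analytic immersion with complete induced metric
\[
\big((\cos s+2\mu\sin s)^2+\sin^2s\big)\,dt^2+ds^2.
\]
The $s$-curves are horizontal great circles, so $H=0$. Since $\escpr{\ptl_t\Phi,V}=-2\sin s\,(\cos s+\mu\sin s)$, the singular curves are $t$-curves, and they are orthogonal to the $s$-curves. By \eqref{eq:first} the surface is area-stationary. Its singular curve $\Ga$ is not closed.
\end{remark}

\end{document}
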